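# THE K-THEORY RINGS IN AN ADIC GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau proved that the filtered $K$-theory ring is constant on the adic genus of a simply-connected space with even, torsion free homology whose $K$-theory is a filtered power series ring. We replace the homology hypothesis by $K^1=0$, a condition that cannot be omitted. We then drop the power series hypothesis. For a class of spaces containing the classifying spaces of all compact connected Lie groups, the $K$-theory rings in the genus are classified by a finite abelian group, both with and without their filtrations. For unfiltered rings we compute this group for every compact connected Lie group. It is trivial outside one explicit family, and the genus of $BPU(p^k)$, $p\ge5$, contains exactly $(p-1)/2$ rings. For filtered rings, genus invariance can fail even when the Lie group is simply-connected.

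## 1. Introduction and statement of results

This paper concerns the variation of the ring $K(Y)=K^0(Y)$ as $Y$ runs through an adic genus. All spaces are connected. For a nilpotent space $X$ of finite type, the *adic genus* $\widehat G_0(X)$ consists of the homotopy types of nilpotent finite type spaces $Y$ with $Y_0\simeq X_0$ and $Y_p^\wedge\simeq X_p^\wedge$ for all primes $p$. We filter $K(Y)$ by the ideals $F^j$ of classes vanishing on the $(j-1)$-skeleton.

The main examples are classifying spaces. By Møller [7], $\widehat G_0(BG)$ is uncountable for every non-abelian compact connected Lie group $G$. For simply-connected $G$, Notbohm and Smith [9] recognized $BG$ within its genus by its $K$-theory $\lambda$-ring; see also [5, 8]. Yau asked whether the $\lambda$-operations are needed for this, and proved the following [12, Theorem 1.1]. Suppose that $X$ is simply-connected of finite type, that $H_*(X;\mathbf Z)$ is torsion free and even, and that $K(X)$ is a filtered power series ring in finitely many variables. Then $K(Y)\cong K(X)$ as filtered rings for all $Y\in\widehat G_0(X)$. This covers $BSU(n)$ and $BSp(n)$, but no classifying space with homological torsion.

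Our first result allows torsion. A *filtered power series ring* is a ring $\mathbf Z[[x_1,x_2,\dots]]$ whose variables have positive weights, with finitely many of each weight, filtered by the weights of monomials.

**Theorem 1.1.** *Let $X$ be nilpotent of finite type with $K^1(X)=0$, and let $Y\in\widehat G_0(X)$.*

(a) *If $K(X)\cong\mathbf Z[[x_1,\dots,x_n]]$ as a ring, then $K(Y)\cong K(X)$ as rings.*

(b) *If $K(X)$ is a filtered power series ring, then $K(Y)\cong K(X)$ as filtered rings.*

Yau's hypotheses imply $K^1(X)=0$, so (b) contains his theorem. Part (a) applies to $BG$ for all simply-connected $G$. The assumption on $K^1$ cannot be deleted: $BS^3\times K(\mathbf Z,4)$ has $K$-theory $\mathbf Z[[x]]$, while a space in its genus has $K$-theory $\mathbf Z$ (Example 3.2).

> *How many rings occur in the genus when $K(X)$ is not a power series ring?*

Call $X$ *$K$-complete* if no nonzero element of $K^0(X)$ or $K^1(X)$ vanishes on every skeleton. Suppose that $X$ is $K$-complete and that $H^*(X;\mathbf Q)$ is polynomial on finitely many generators of even degree. Let $\mathcal D$ be the set of their degrees.

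A filtered $\mathbf Z_p$-algebra automorphism of $K(X;\mathbf Z_p)$ acts on the associated graded ring, hence on $H^*(X;\mathbf Q_p)$. It therefore has a determinant on the indecomposables of each degree in $\mathcal D$. These tuples of determinants form a subgroup $U_p^{\rm fil}\subseteq(\mathbf Z_p^\times)^{\mathcal D}$.

If $K(X)$ is Noetherian, let $I_p$ be the augmentation ideal of $K(X;\mathbf Z_p)$. Let $U_p\subseteq\mathbf Z_p^\times$ be the group of determinants on $(I_p/I_p^2)\otimes\mathbf Q$ of all $\mathbf Z_p$-algebra automorphisms preserving $I_p$. Put
$$\mathrm{Cl}^{\rm fil}(X)=\frac{(\widehat{\mathbf Z}^\times)^{\mathcal D}}{\{\pm1\}^{\mathcal D}\cdot\prod_pU_p^{\rm fil}},\qquad \mathrm{Cl}(X)=\frac{\widehat{\mathbf Z}^\times}{\{\pm1\}\cdot\prod_pU_p}.$$

**Theorem 1.2.** *Let $X$ be a simply-connected $K$-complete space of finite type, with $H^*(X;\mathbf Q)$ polynomial on finitely many generators of even degree.*

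(a) *If $\operatorname{gr}K(X)$ is a finitely generated ring, then $\mathrm{Cl}^{\rm fil}(X)$ is finite. It is in bijection with the set of isomorphism classes of filtered rings $K(Y)$, $Y\in\widehat G_0(X)$.*

(b) *If $K(X)$ is Noetherian, then $\mathrm{Cl}(X)$ is finite. It is in bijection with the set of isomorphism classes of rings $K(Y)$, $Y\in\widehat G_0(X)$.*

*In either case, if $\widehat G_0(X)$ is uncountable, then each of these isomorphism classes is attained by uncountably many homotopy types.*

Both parts apply to $BG$ for every compact connected Lie group $G$. We can evaluate $\mathrm{Cl}(BG)$ in all cases. Say that $G$ is *$p$-special* if
$$G\cong\big(SU(p^{k_1})\times\dots\times SU(p^{k_s})\big)/C,\qquad s,k_j\ge1,$$
where the central subgroup $C$ projects onto the centre of each factor, and onto the centre of the product of any two distinct factors.

**Theorem 1.3.** *Let $G$ be a compact connected Lie group. If $G$ is $p$-special for a prime $p\ge5$, then the spaces in $\widehat G_0(BG)$ have exactly $(p-1)/2$ isomorphism classes of $K$-theory rings. For every other $G$, there is a ring isomorphism $K(Y)\cong K(BG)$ for all $Y\in\widehat G_0(BG)$.*

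Among simple groups, the exceptions are thus precisely the groups $PU(p^k)$ with $p\ge5$. In particular, a fake $BPU(5)$ can be detected by its $K$-theory ring, with no operations and no filtration.

In view of Theorem 1.1, one is led to a further question.

> *For simply-connected $G$, is the filtered ring $K(BG)$ an invariant of the genus?*

The answer is no, so the word "filtered" cannot be removed from the hypothesis of Theorem 1.1(b).

**Theorem 1.4.** *For every $n\ge48$ there is a space $Y\in\widehat G_0(B\mathrm{Spin}(2n+1))$ such that $K(Y)$ and $K(B\mathrm{Spin}(2n+1))$ are isomorphic as rings but not as filtered rings.*

We have not tried to optimize the bound on $n$, and we do not evaluate $\mathrm{Cl}^{\rm fil}(BG)$ for general $G$. Its finiteness, together with Møller's theorem, is enough to answer Yau's question for all groups.

**Corollary 1.5.** *Let $G$ be any non-abelian compact connected Lie group. Only finitely many filtered $K$-theory rings occur in $\widehat G_0(BG)$, and uncountably many spaces in $\widehat G_0(BG)$ have the same filtered $K$-theory ring as $BG$.*

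The idea of measuring a genus by units modulo signs and determinants is due to Zabrodsky [13], who used it for homotopy types of rational $H$-spaces. We apply it to complete rings, and pass to spaces through Wilkerson's double coset formula [11]. The $p$-adic $K$-theory of classifying spaces of connected finite loop spaces was determined by Jeanneret and Osse [5]. The substance of Theorem 1.3 lies in the groups with torsion in $\pi_1$, whose representation rings can be singular (cf. Steinberg [10]). There we borrow from Cox [3] the idea of studying automorphisms through a homogeneous coordinate ring.

Section 2 collects the preliminaries. Sections 3–6 prove Theorems 1.1–1.4 in that order.

## 2. Preliminaries

Write $\mathbf A=\mathbf Q\otimes\widehat{\mathbf Z}$. From now on a *filtered ring* is a commutative ring $A$ with a decreasing multiplicative filtration $A=F^0\supseteq F^1\supseteq\cdots$ such that $A/F^1=\mathbf Z$, each $A/F^j$ is a finitely generated abelian group, and $A=\varprojlim A/F^j$. We put $I=F^1$ and write $\varepsilon\colon A\to\mathbf Z$ for the augmentation.

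For a torsion free ring $\Lambda$ let $A_\Lambda=\varprojlim\,(A/F^j)\otimes\Lambda$, with the evident filtration. We abbreviate $A_p=A_{\mathbf Z_p}$ and $\widehat A=A_{\widehat{\mathbf Z}}=\prod_pA_p$. The arithmetic squares of the groups $A/F^j$ give a pullback of filtered rings
$$A=A_{\mathbf Q}\times_{A_{\mathbf A}}\widehat A.\tag{2.1}$$
Two filtered rings $A$ and $B$ are *locally isomorphic* if $A_p\cong B_p$ as filtered $\mathbf Z_p$-algebras for every $p$. We often use the fact that an inclusion between subgroups of a finitely generated abelian group can be checked after tensoring with every $\mathbf Z_p$.

**Lemma 2.1.** *Let $X$ be nilpotent of finite type and $K$-complete. Then $K(X)$ is a filtered ring, $K(X)_p=K(X;\mathbf Z_p)$, and the Chern character identifies $K(X)_{\mathbf Q}$ with $\prod_iH^{2i}(X;\mathbf Q)$. Every $Y\in\widehat G_0(X)$ is $K$-complete, and $K(Y)$ is locally isomorphic to $K(X)$.*

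*Proof.* For a finite type space $W$ put $T^i_j(W)=(\tau_{<j}KU)^i(W)$, where $\tau_{<j}$ denotes the Postnikov section. These groups are finitely generated, and there is a Milnor sequence
$$0\to{\varprojlim_j}^1\,T_j^{i-1}(W)\to K^i(W)\to\varprojlim_jT^i_j(W)\to0.\tag{2.2}$$
The kernel of $K^i(W)\to T^i_j(W)$ consists of the classes vanishing on the $(i+j-1)$-skeleton. A tower of countable groups has trivial $\varprojlim^1$ exactly when it is Mittag-Leffler [4]. So $W$ is $K$-complete if and only if the towers $T^{-1}_*(W)$ and $T^0_*(W)$ are Mittag-Leffler.

The group $T^i_j(W)\otimes\mathbf Z_p$ is the cohomology of $W$ with coefficients in the $p$-completion of $\tau_{<j}KU$. Hence these towers depend only on $W_p^\wedge$. If the images in $T^i_j(X)$ are constant from some stage on, then the images in $T^i_j(Y)$ are constant from the same stage on, since this holds after tensoring with every $\mathbf Z_p$. Thus $Y$ is $K$-complete.

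For $K$-complete $W$, the group $K(W)/F^j$ is the stable image in $T^0_j(W)$. Its formation commutes with tensoring with $\mathbf Z_p$ and with $\mathbf Q$. This gives the stated descriptions of $K(W)_p$ and $K(W)_{\mathbf Q}$. Finally, the filtered algebra $K(W;\mathbf Z_p)$ depends only on $W_p^\wedge$. □

The next lemma lets us treat abstract rings as filtered rings.

**Lemma 2.2.** *Let $A$ be a Noetherian filtered ring. Then its filtration defines the $I$-adic topology, and $I$ is its Jacobson radical. Any filtered ring $B$ locally isomorphic to $A$ is Noetherian, and $A$ and $B$ remain locally isomorphic when both are given their $I$-adic filtrations.*

*Proof.* Generators $y_1,\dots,y_m$ of the ideal $I$ define a continuous map $\mathbf Z[[y_1,\dots,y_m]]\to A$. It is onto by successive approximation, since $I^l\subseteq F^l$. By the open mapping theorem for Polish groups it is open. So every $I^l$ is open and the two topologies agree. Completeness puts $I$ in the Jacobson radical, and $\mathbf Z$ has zero Jacobson radical, so the two ideals are equal.

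Given $l$, choose $k$ with $F^kA\subseteq I^l$. For every $j$ we then have $F^kB\subseteq I_B^l+F^jB$, because this can be checked at each prime. So the closures $J_l$ of the ideals $I_B^l$ are open, and they define the topology of $B$. Choose finitely many elements of $I_B$ spanning $I_B/J_2$. Their monomials of degree $l$ span $J_l/J_{l+1}$. Thus $B$ is a quotient of a power series ring in finitely many variables, and is Noetherian.

Changing to the $I$-adic filtrations does not change $A_p$ or $B_p$. The given local isomorphisms preserve the augmentation ideals, hence their powers. □

In particular, every ring isomorphism between Noetherian filtered rings preserves the $I$-adic filtrations.

Lastly, let $X$ be simply-connected of finite type with $H^*(X;\mathbf Q)$ polynomial on generators of even degree, so that $X_0$ is a product of Eilenberg–Mac Lane spaces. For a $\mathbf Q$-algebra $\Lambda$, let $H(\Lambda)$ be the group of graded $\Lambda$-algebra automorphisms of $H^*(X;\Lambda)$. Let $\Sigma\subseteq H(\mathbf A)$ be the subgroup induced by self-equivalences of $\widehat X=\prod_pX_p^\wedge$.

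For $Y\in\widehat G_0(X)$, equivalences $Y_0\simeq X_0$ and $\widehat Y\simeq\widehat X$ induce, respectively, isomorphisms $h,f\colon H^*(Y;\mathbf A)\to H^*(X;\mathbf A)$. Put $g_Y=hf^{-1}$. For these spaces, Wilkerson's formula reads as follows.

**Theorem 2.3** (Wilkerson [11, Theorem 3.8]). *The assignment $Y\mapsto g_Y$ is a bijection $\widehat G_0(X)\to H(\mathbf Q)\backslash H(\mathbf A)/\Sigma$.*

## 3. Proof of Theorem 1.1

We need one algebraic observation.

**Lemma 3.1.** *A filtered ring $B$ that is locally isomorphic to a filtered power series ring $A$ is isomorphic to $A$.*

*Proof of Theorem 1.1.* By (2.2), the intersection $\bigcap_jF^jK(X)$ is a $\varprojlim^1$ of finitely generated abelian groups, so it is divisible. A power series ring over $\mathbf Z$ has no nonzero divisible subgroup. Since also $K^1(X)=0$, the space $X$ is $K$-complete.

By Lemma 2.1, $K(Y)$ is locally isomorphic to $K(X)$. Part (b) now follows from Lemma 3.1. In part (a), the ideal $I$ is the Jacobson radical $(x_1,\dots,x_n)$. We use Lemma 2.2 and apply Lemma 3.1 to the $I$-adic filtrations. □

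*Proof of Lemma 3.1.* In each degree, the indecomposables of $\operatorname{gr}B$ form a finitely generated group. After tensoring with any $\mathbf Z_p$, this group is free of rank equal to the number of variables of $A$ in that degree. So it is itself free of that rank. Lifting bases to $B$ defines a filtered map $A\to B$ that is onto on associated graded rings. In each degree $\operatorname{gr}A$ is free and has the same rank as $\operatorname{gr}B$. The map is therefore bijective on associated graded rings, and so bijective by completeness. □

**Example 3.2.** Let $X=BS^3\times K(\mathbf Z,4)$. The reduced mod $p$ $K$-theory of $K(\mathbf Z,4)$ vanishes for all $p$ [1]. So $K(Y;\widehat{\mathbf Z})=\widehat{\mathbf Z}[[x]]$ for every $Y\in\widehat G_0(X)$, with $x$ coming from $BS^3$. There is no odd rational cohomology, so the arithmetic square for $KU$ identifies $K(Y)$ with the subring of series whose Chern character lies in $\prod_iH^{2i}(Y;\mathbf Q)$. In particular $K(X)=K(BS^3)=\mathbf Z[[x]]$ as a filtered ring.

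By Theorem 2.3 we can choose $Y$ so that $\operatorname{ch}x$ has leading term $\eta_1+a\eta_2$, where $\eta_1,\eta_2$ is a basis of $H^4(Y;\mathbf Q)$ and $a\in\widehat{\mathbf Z}\setminus\mathbf Z$. Suppose that a nonconstant element of $K(Y)$ has lowest nonconstant term $cx^k$. Then $c(\eta_1+a\eta_2)^k$ is rational. So $c$ and $kca$ are rational with $c\ne0$, which forces $a\in\mathbf Q\cap\widehat{\mathbf Z}=\mathbf Z$. This is a contradiction, and hence $K(Y)=\mathbf Z$.

## 4. Proof of Theorem 1.2

Call a filtered ring $A$ *admissible* if $\operatorname{gr}A$ is a finitely generated ring and $\operatorname{gr}A\otimes\mathbf Q$ is a polynomial algebra. Fix elements $x_i\in F^{d_i}A$, $1\le i\le n$, whose symbols are polynomial generators of $\operatorname{gr}A\otimes\mathbf Q$, and put $\mathcal D=\{d_1,\dots,d_n\}$. For a $\mathbf Q$-algebra $\Lambda$ we have $A_\Lambda=\Lambda[[x_1,\dots,x_n]]$, with $x_i$ of weight $d_i$.

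Let $\mathcal G(\Lambda)$ be the group of filtered $\Lambda$-algebra automorphisms of $A_\Lambda$, and $H(\Lambda)$ the group of graded automorphisms of $\operatorname{gr}A_\Lambda$. Passing to the associated graded ring, and then to determinants on indecomposables, gives surjections
$$\mathcal G(\Lambda)\to H(\Lambda)\xrightarrow{\ \det\ }(\Lambda^\times)^{\mathcal D}.$$

Let $\Gamma_p$ be the group of filtered $\mathbf Z_p$-algebra automorphisms of $A_p$. The group $\Gamma=\prod_p\Gamma_p$ maps to $\mathcal G(\mathbf A)$, and we suppress this map from the notation. Since $\Gamma$ preserves lattices, $\det\Gamma\subseteq(\widehat{\mathbf Z}^\times)^{\mathcal D}$. Since $\mathbf A^\times=\mathbf Q_{>0}^\times\times\widehat{\mathbf Z}^\times$, we may define
$$\mathrm{Cl}(A)=\frac{(\mathbf A^\times)^{\mathcal D}}{(\mathbf Q^\times)^{\mathcal D}\cdot\det\Gamma}=\frac{(\widehat{\mathbf Z}^\times)^{\mathcal D}}{\{\pm1\}^{\mathcal D}\cdot\det\Gamma}.$$

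Let $B$ be locally isomorphic to $A$. Comparing indecomposables and ranks as in Lemma 3.1 shows that $B$ is admissible, with rational generators in the same degrees. Choose filtered isomorphisms $h\colon B_{\mathbf Q}\to A_{\mathbf Q}$ and $f\colon\widehat B\to\widehat A$. Over $\mathbf A$ they give an element $hf^{-1}\in\mathcal G(\mathbf A)$. The class
$$\operatorname{cl}(B)=[\det(hf^{-1})]\in\mathrm{Cl}(A)$$
is independent of the choices, and so depends only on the isomorphism class of $B$.

The proof of the theorem rests on the following two lemmas.

**Lemma 4.1.** *Let $A$ be admissible. Then $\mathrm{Cl}(A)$ is finite. Every $g\in\mathcal G(\mathbf A)$ with $\det g=1$ can be written as $q\gamma$ with $q\in\mathcal G(\mathbf Q)$ and $\gamma\in\Gamma$.*

**Lemma 4.2.** *If $B$ and $B'$ are locally isomorphic to an admissible $A$ and $\operatorname{cl}(B)=\operatorname{cl}(B')$, then $B\cong B'$ as filtered rings.*

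*Proof of Theorem 1.2.* Let $A=K(X)$. We give it the skeletal filtration in case (a) and the $I$-adic filtration in case (b). By Lemmas 2.1 and 2.2, $A$ is admissible and each $K(Y)$ is locally isomorphic to it. The group $\mathrm{Cl}(A)$ is $\mathrm{Cl}^{\rm fil}(X)$ in case (a) and $\mathrm{Cl}(X)$ in case (b), and it is finite by Lemma 4.1. By Lemma 4.2, $\operatorname{cl}(K(Y))$ is a complete invariant of the filtered ring $K(Y)$. In case (b), Lemma 2.2 makes it a complete invariant of the abstract ring.

Take $h$ and $f$ to be induced by equivalences $Y_0\simeq X_0$ and $\widehat Y\simeq\widehat X$. By naturality of the Chern character, $hf^{-1}$ is the element $g_Y$ of Theorem 2.3, acting on $A_{\mathbf A}=\prod_iH^{2i}(X;\mathbf A)$. Thus $\operatorname{cl}(K(Y))=\kappa(g_Y)$. Here $\kappa$ is the homomorphism from the group $H(\mathbf A)$ of §2 to $\mathrm{Cl}(A)$ given by the determinants on indecomposables, multiplied together in case (b). Diagonal substitutions show that $\kappa$ is onto. By Theorem 2.3, every class is realized by a space.

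The homomorphism $\kappa$ is trivial on $H(\mathbf Q)$ and on $\Sigma$, and $H(\mathbf Q)$ is countable. So the set of homotopy types of class $c$ is countable exactly when $\kappa^{-1}(c)/\Sigma$ is countable. Left translation gives bijections between these sets for different $c$. There are finitely many $c$, and the last assertion follows. □

To prove Lemma 4.1 we need a supply of automorphisms, which we obtain from derivations.

**Lemma 4.3.** *An admissible ring $A$ has derivations $\partial_1,\dots,\partial_n$ such that $\partial_iF^j\subseteq F^{j-d_i}$, $\partial_ix_l=0$ for $l\ne i$, and $\varepsilon(\partial_ix_i)=N$ for a nonzero integer $N$. Moreover, $A_p$ is the filtered power series ring $\mathbf Z_p[[x_1,\dots,x_n]]$ for almost all $p$.*

*Proof.* Choose $z_l\in F^{e_l}A$, $1\le l\le m$, with $e_l>0$, so that the symbols of the $x_i$ and $z_l$ generate $\operatorname{gr}A$. The map from the filtered power series ring $P=\mathbf Z[[x,z]]$ to $A$ is onto in each filtration. Let $J$ be its kernel. The symbol of $z_l$ is rationally a polynomial in the $x_i$. So $J$ contains elements
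$$h_l=N_lz_l-q_l(x)+(\text{terms of weight}>e_l),$$
where $N_l$ is a nonzero integer and $q_l$ is homogeneous of weight $e_l$. If $p$ divides no $N_l$, then the algebraically independent elements $x_i$ generate $\operatorname{gr}A\otimes\mathbf Z_p$. This proves the last assertion.

The constant term of the matrix $(\partial h_l/\partial z_k)$ is triangular with diagonal entries $N_l$. By the formal implicit function theorem, the $h_l$ generate the kernel of $\mathbf Q[[x,z]]\to A_{\mathbf Q}=\mathbf Q[[x]]$. Now $\mathbf Q[[x,z]]$ is the completion of the Noetherian local ring $P_{(x,z)}$. By faithful flatness, $J$ and $(h_1,\dots,h_m)$ agree in $P_{(x,z)}$. Hence there is $u\in P$ with $\varepsilon(u)\ne0$ and $uJ\subseteq(h_1,\dots,h_m)$.

Define a derivation of $P$ by
$$D_i(y)=\det\frac{\partial(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n,h_1,\dots,h_m)}{\partial(x_1,\dots,x_n,z_1,\dots,z_m)}.$$
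Counting weights in rows and columns shows that $D_iF^j\subseteq F^{j-d_i}$. The derivation $D_i$ kills every $h_l$ and every $x_l$ with $l\ne i$, and $\varepsilon(D_ix_i)=\prod_l N_l$. For $y\in J$ we have
$$uD_i(y)=D_i(uy)-yD_i(u)\in J.$$
So $uD_i$ descends to the required derivation $\partial_i$ of $A$. □

*Proof of Lemma 4.1.* Let $\mu$ be a monomial in $x_1,\dots,x_n$ of weight $d_i+k$, where $k\ge0$. The derivation $\mu\partial_i$ raises filtration by $k$, and it induces $N\mu\,\partial/\partial x_i$ on $\operatorname{gr}A\otimes\mathbf Q$. For $t\in2p\mathbf Z_p$, the numbers $t^r/r!$ lie in $\mathbf Z_p$ and tend to zero. Therefore
$$\exp(t\mu\partial_i)\in\Gamma_p\qquad(t\in2p\mathbf Z_p).\tag{4.1}$$

First take $k=0$. The derivations $\mu\,\partial/\partial x_i$ form a basis of the Lie algebra of the algebraic group $H$. By the $p$-adic inverse function theorem, products of the elements (4.1) cover a neighbourhood of the identity in $H(\mathbf Q_p)$. For almost all $p$, Lemma 4.3 shows that $\Gamma_p$ maps onto the group of graded automorphisms of $\mathbf Z_p[x_1,\dots,x_n]$. So the image of $\Gamma$ in $H(\mathbf A)$ is open. It follows that $\det\Gamma$ is open in the compact group $(\widehat{\mathbf Z}^\times)^{\mathcal D}$, and so $\mathrm{Cl}(A)$ is finite.

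For $k\ge1$, let $\mathcal G^k(\Lambda)$ and $\Gamma^k$ consist of the automorphisms $\gamma$ of $A_\Lambda$ and $\widehat A$, respectively, with $(\gamma-1)F^j\subseteq F^{j+k}$ for all $j$.

The kernel $SH$ of $\det\colon H\to\mathbf G_m^{\mathcal D}$ is a semidirect product of a unipotent group with a product of special linear groups. By strong approximation for $SL_r$ and for the additive group, $SH(\mathbf Q)$ is dense in $SH(\mathbf A)$. Since the image of $\Gamma$ in $H(\mathbf A)$ is open, any $g$ with $\det g=1$ can be written as
$$g=q_0g_1\gamma_0,\qquad q_0\in\mathcal G(\mathbf Q),\quad g_1\in\mathcal G^1(\mathbf A),\quad\gamma_0\in\Gamma.$$

For $k\ge1$, the map $\gamma\mapsto(\gamma x_i-x_i)_i$ identifies $\mathcal G^k(\Lambda)/\mathcal G^{k+1}(\Lambda)$ with the additive group $V_k\otimes\Lambda$, where $V_k=\bigoplus_i\operatorname{gr}^{d_i+k}A\otimes\mathbf Q$. The image of $\Gamma^k$ in $V_k\otimes\mathbf A$ is open. To see this, use (4.1) at finitely many primes, and the substitutions $x_i\mapsto x_i+t\mu$ with $t\in\mathbf Z_p$ at all the others. As $V_k$ is dense in $V_k\otimes\mathbf A$, we can write inductively
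$$g_k=q_kg_{k+1}\gamma_k,\qquad q_k\in\mathcal G^k(\mathbf Q),\quad g_{k+1}\in\mathcal G^{k+1}(\mathbf A),\quad\gamma_k\in\Gamma^k.$$
The products $q=q_0q_1q_2\cdots$ and $\gamma=\cdots\gamma_2\gamma_1\gamma_0$ stabilize modulo each $F^j$. They define elements of $\mathcal G(\mathbf Q)$ and $\Gamma$ with $g=q\gamma$. □

*Proof of Lemma 4.2.* Choose $(h,f)$ for $B$ and $(h',f')$ for $B'$. After altering $h$ and $f$, we may assume that $\det(hf^{-1})=\det(h'f'^{-1})$. The isomorphisms
$$h''=h'^{-1}h\colon B_{\mathbf Q}\to B'_{\mathbf Q},\qquad f''=f'^{-1}f\colon\widehat B\to\widehat{B'}$$
then satisfy $\det(h''f''^{-1})=1$. Lemma 4.1, applied to the admissible ring $B'$, gives $h''f''^{-1}=q\gamma$. So $q^{-1}h''$ and $\gamma f''$ agree over $\mathbf A$. By (2.1) they define a filtered isomorphism $B\to B'$. □

*Proof of Corollary 1.5.* By Atiyah and Segal [2], $K^1(BG)=0$ and $K(BG)$ is the $I$-adic completion of the finitely generated ring $R(G)$. In particular $K(BG)$ is Noetherian. The rational cohomology of $BG$ is polynomial on even generators. The towers $T^{-1}_*(BG)$ consist of finite groups, so $BG$ is $K$-complete by (2.2).

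Choose an embedding $G\subseteq U(m)$. The Serre spectral sequence of $U(m)/G\to BG\to BU(m)$ shows that $H^*(BG;\mathbf Z)$ is a finite module over $\mathbf Z[c_1,\dots,c_m]$. The $c_i$ are permanent cycles in the Atiyah–Hirzebruch spectral sequence. So $\operatorname{gr}K(BG)$ is a subquotient of this module, and is a finitely generated ring.

Thus both parts of Theorem 1.2 apply to $BG$ for any compact connected $G$. If $G$ is non-abelian, then $\widehat G_0(BG)$ is uncountable by [7], and the corollary follows. □

## 5. Proof of Theorem 1.3

In this section $X=BG$. The ring $A_p=K(BG;\mathbf Z_p)$ is the completion of $R(G)$ at the maximal ideal $(I,p)$. We determine the groups $U_p$, up to sign, in three lemmas.

**Lemma 5.1.** *If $G$ is nontrivial and is not $p$-special, then $U_p=\mathbf Z_p^\times$.*

**Lemma 5.2.** *If $G$ is $p$-special, then $U_p\supseteq1+2p\mathbf Z_p$.*

**Lemma 5.3.** *If $G$ is $p$-special and $p$ is odd, then $U_p\subseteq\pm1+p\mathbf Z_p$.*

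*Proof of Theorem 1.3.* We may assume that $G$ is nontrivial. It is $p$-special for at most one prime. If there is no such prime, then $\mathrm{Cl}(BG)$ is trivial by Lemma 5.1. Otherwise $\mathrm{Cl}(BG)=\mathbf Z_p^\times/\pm U_p$. For $p=2$ this group is trivial by Lemma 5.2. For odd $p$ it is $\mathbf F_p^\times/\{\pm1\}$ by Lemmas 5.2 and 5.3, and so has order $(p-1)/2$. Now apply Theorem 1.2(b). □

Write $G=(G'\times T)/C$, with $G'$ simply-connected, $T$ a torus and $C$ finite and central. Let $\chi_1,\dots,\chi_r$ be the fundamental representations of $G'$, and let $n_i=\dim\chi_i$. The ring
$$R(G'\times T)=\mathbf Z[\chi_1,\dots,\chi_r]\otimes R(T)$$
is graded by the character group $C^*$, and $R(G)$ is spanned by the monomials of weight zero. Let $w_i\in C^*$ be the weight of $\chi_i$. We write $v$ for the $p$-adic valuation.

*Proof of Lemma 5.1.* Suppose that $R(G)$ has the form $R'[y]$ or $R'[y^{\pm1}]$. Then $A_p=A'[[y-\varepsilon(y)]]$, and rescaling this variable gives $U_p=\mathbf Z_p^\times$.

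This applies when $T\ne1$. Indeed, the exponents of the weight zero monomials are the elements of a lattice whose $\chi$-coordinates are nonnegative. The sublattice on which all $\chi$-coordinates vanish is a nonzero direct summand, and it splits off a Laurent variable.

So let $T=1$. Replacing $C$ by its Sylow $p$-subgroup does not change $BG_p^\wedge$, so we may assume that $C$ is a $p$-group. If some $w_i=0$, then $R(G)=R'[\chi_i]$ and we are done. This happens whenever $G'$ has a simple factor other than some $SU(p^k)$:

- In types $B_l$ ($l\ge3$), $D_l$ ($l\ge4$), $E$, $F$ and $G$, the adjoint representation is fundamental.
- In type $C_l$ ($l\ge2$), the second fundamental representation is trivial on the centre.
- For $SU(p^km)$ with $m>1$ prime to $p$, the exterior power $\Lambda^{p^k}$ is trivial on the $p$-part of the centre.

We are left with $G'=\prod_jSU(p^{k_j})$. Every $n_i$ is then a binomial coefficient divisible by $p$. Put
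$$S=\mathbf Z_p[[\chi_1,\dots,\chi_r]],\qquad L=\Big\{a\in\mathbf Z^r:\sum_i a_iw_i=0\Big\},\qquad M=L\cap\mathbf N^r.$$
The ring $S$ is graded by $C^*$, and $A_p$ is its weight zero part, consisting of the series in the monomials $\chi^a$ with $a\in M$. The augmentation is evaluation at the point $\mathbf n=(n_1,\dots,n_r)$. Define $d\colon S\to\mathbf Z_p^r$ by
$$ds=\Big(n_i\frac{\partial s}{\partial\chi_i}(\mathbf n)\Big)_i,\qquad\text{so that}\quad d\chi^a=\mathbf n^a\,a.\tag{5.1}$$
The monoid $M$ generates $L$, which has rank $r$. The space $(I_p/I_p^2)\otimes\mathbf Q$ also has dimension $r$, so $d$ identifies it with $\mathbf Q_p^r$. In particular, a graded automorphism of $S$ preserving $\varepsilon$ contributes to $U_p$ its Jacobian determinant at $\mathbf n$.

If $w_i=w_j$ with $i\ne j$, say with $v(n_i)\le v(n_j)$, then the substitution
$$\chi_j\mapsto u\chi_j+(1-u)(n_j/n_i)\chi_i$$
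realizes any $u\in\mathbf Z_p^\times$.

Finally, let $g_j\in C^*$ be the weight of the standard representation of the $j$th factor. The $w_i$ are the elements $lg_j$ with $0<l<p^{k_j}$. They are nonzero and pairwise distinct exactly when each $g_j$ has order $p^{k_j}$ and the subgroups $\langle g_j\rangle$ meet pairwise trivially. By duality, this says that $G$ is $p$-special. □

For the rest of this section $G$ is $p$-special, and we keep the notation just introduced. The weights $w_i$ are nonzero and pairwise distinct. Since $v\binom{p^k}{l}=k-v(l)$ for $0<l<p^k$, we have
$$\text{the order of }w_i\text{ is }p^{v(n_i)}.\tag{5.2}$$

*Proof of Lemma 5.2.* Suppose first that some factor is $SU(p^k)$ with $p^k\ge3$. Number its exterior powers $\chi_1,\chi_2,\dots$ and put $q=p^{k-1}$. Then $q+1<p^k$ and $p\nmid q+1$. So $\rho=n_1n_q/n_{q+1}$ has valuation $1$. For $t\in\mathbf Z_p$, the substitution
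$$\chi_{q+1}\mapsto(1-t\rho)\chi_{q+1}+t\chi_1\chi_q$$
is a graded automorphism of $S$ preserving $\varepsilon$. Its determinant is $1-t\rho$. Hence $U_p\supseteq1+p\mathbf Z_p$.

In the remaining case $p=2$ and $G'=SU(2)^r$. Choose $c\in C\subseteq\{\pm1\}^r$ with $c_1=-1$. The linear form $\ell(a)=\frac12\sum_{c_i=-1}a_i$ is integral on $L$. For $t\in\mathbf Z_2$, let $u=1+t(\chi_1^2-4)$, a unit of $A_2$ with $\varepsilon(u)=1$. The rule
$$\chi^a\mapsto u^{\ell(a)}\chi^a\qquad(a\in M)$$
defines an endomorphism of $A_2$ preserving $\varepsilon$. It is the identity on $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal, so it is an automorphism.

Let $\mathbf e_i$ denote the standard basis of $\mathbf Z^r$. By (5.1), $du=8t\,\mathbf e_1$, so the automorphism acts on $\mathbf Q_2^r$ by $a\mapsto a+8t\,\ell(a)\,\mathbf e_1$. Its determinant is $1+4t$. □

*Proof of Lemma 5.3.* Write $A=A_p$, and let $\varphi$ be a $\mathbf Z_p$-algebra automorphism of $A$ preserving $\varepsilon$. We will lift $\varphi$ to $S$ up to units, and then show that it acts on $L/pL$ by a permutation of coordinates.

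*Step 1: divisors.* The ring $S$ is a regular local ring, finite over $A$. Each of its homogeneous components is generated over $A$ by finitely many monomials. The ring $A=S\cap\operatorname{Frac}A$ is normal. Let $S^h$ be the monoid of nonzero homogeneous elements of $S$; its group of units is $A^\times$. We claim that the divisor map of $A$ extends to an isomorphism from $S^h/A^\times$ to the monoid of effective Weil divisors of $A$.

The weights $w_i$ generate $C^*$. Since $p$ is odd, $-w_i$ is a weight $w_j$ with $j\ne i$. So the weights still generate $C^*$ after any one of them is omitted.

Let $\mathfrak q$ be a height one prime of $A$, let $\pi$ be a uniformizer of $A_{\mathfrak q}$, and put $S_{\mathfrak q}=S\otimes_AA_{\mathfrak q}$. At most one of the elements $\chi_i^{|C|}$ lies in $\mathfrak q$, because a prime of $S$ over $\mathfrak q$ has height one. Hence $S_{\mathfrak q}$ contains a homogeneous unit of every weight. Each $s\in S^h$ is therefore a homogeneous unit of $S_{\mathfrak q}$ times $\pi^k$, for a unique $k=v_{\mathfrak q}(s)\ge0$. Put $\operatorname{div}s=\sum v_{\mathfrak q}(s)[\mathfrak q]$. This sum is finite because $s^{|C|}\in A$.

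By going-down, height one primes of $S$ contract to height one primes of $A$. So $S=\bigcap S_{\mathfrak q}$, and $\operatorname{div}$ is injective on $S^h/A^\times$. The ideal $S\cap\pi S_{\mathfrak q}$ is graded and divisorial. It is principal because $S$ is factorial, and it has a homogeneous generator because $S$ is local. This generator has divisor $[\mathfrak q]$. The claim follows.

*Step 2: lifting.* The automorphism $\varphi$ permutes the height one primes of $A$. By Step 1 it induces an automorphism $\Phi$ of $S^h/A^\times$ that extends its action on $(A\setminus0)/A^\times$. Two elements $s,s'\in S^h$ have the same weight exactly when $st,s't\in A$ for some $t\in S^h$. So $\Phi$ induces an automorphism $\alpha$ of $C^*$. Choose $f_i\in S^h$ representing $\Phi(\chi_i)$. Then $f_i$ has weight $\alpha w_i$, and
$$\varphi(\chi^a)=u_af^a\quad\text{with }u_a\in A^\times\qquad(a\in M).\tag{5.3}$$

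The $f_i$ generate $S$ as an $A$-algebra. Indeed, let $s\in S^h$ and let $t$ represent $\Phi^{-1}(s)$. Write $t$ as a finite sum $\sum_k y_k\chi^{b_k}$, with $y_k\in A$ and with monomials of the same weight as $t$. Choose a monomial $\chi^b$ with $t\chi^b\in A$. Up to a unit of $A$,
$$sf^b=\varphi(t\chi^b)=\sum_k\varphi(y_k)\,u_{b+b_k}\,f^{b+b_k}.$$
Cancelling $f^b$ gives $s\in A[f_1,\dots,f_r]$.

No $w_i$ is zero, so the series in $A$ have no linear terms. It follows that the linear parts of the $f_i$ span all linear forms modulo $p$. The $w_i$ are distinct, so there is a permutation $\sigma$ such that $w_{\sigma i}=\alpha w_i$ and the coefficient of $\chi_{\sigma i}$ in $f_i$ is a unit. The corresponding permutation of the coordinates of $\mathbf Z^r$ preserves $L$.

*Step 3: the determinant.* Put $L_p=L\otimes\mathbf Z_p$, and write $\operatorname{dlog}s=ds/\varepsilon(s)$ when $\varepsilon(s)\ne0$. Let $s=\sum_b s_b\chi^b$ be homogeneous. Suppose that $s_{b_0}$ is a unit, and that $v(\mathbf n^b)>v(\mathbf n^{b_0})$ for every other monomial $\chi^b$ of the same weight. Then $v(\varepsilon(s))=v(\mathbf n^{b_0})$, and (5.1) gives
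$$\operatorname{dlog}s-b_0=\sum_b\frac{s_b\,\mathbf n^b}{\varepsilon(s)}\,(b-b_0)\in pL_p.\tag{5.4}$$

This applies to $s=u_a$ with $b_0=0$. It also applies to $s=f_i$ with $b_0=\mathbf e_{\sigma i}$. For let $\chi^b\ne\chi_{\sigma i}$ have weight $w_{\sigma i}$. Then $\chi^b$ has degree at least two. Since $C^*$ is a $p$-group, one of its variables has a weight of order at least that of $w_{\sigma i}$. By (5.2), $v(\mathbf n^b)\ge v(n_{\sigma i})+1$.

Let $\varphi_*$ be the map induced by $\varphi$ on $(I_p/I_p^2)\otimes\mathbf Q=\mathbf Q_p^r$. For $a\in M$, equations (5.3) and (5.4) give
$$\varphi_*(a)=\operatorname{dlog}\varphi(\chi^a)=\operatorname{dlog}u_a+\sum_ia_i\operatorname{dlog}f_i\equiv\sum_ia_i\mathbf e_{\sigma i}\pmod{pL_p}.$$
Since $M$ generates $L$, the map $\varphi_*$ preserves $L_p$ and agrees with $\sigma$ on $L_p/pL_p$. Hence $\det\varphi_*\equiv\operatorname{sign}\sigma\pmod p$. □

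**Remark 5.4.** Let $G=PU(p)$ and let $k$ be prime to $p$. The Adams operation $\psi^k$ has determinant $k^{2+3+\dots+p}$, which is congruent modulo $p$ to the Legendre symbol of $k$. In this case $\sigma$ is multiplication by $k$ on $\mathbf F_p^\times$, and the last congruence of the proof is Zolotarev's lemma.

## 6. Proof of Theorem 1.4

Let $G=\mathrm{Spin}(2n+1)$ and $A=K(BG)$, with the skeletal filtration. The group $H^4(BG;\mathbf Q)$ has dimension one, and the following lemma restricts the action of automorphisms on it.

**Lemma 6.1.** *If $n\ge48$, then every filtered automorphism of $A_2$ acts on $H^4(BG;\mathbf Q_2)$ by a scalar $u\equiv1\pmod8$.*

*Proof of Theorem 1.4.* By Lemma 6.1, the $2$-adic component of the coordinate of degree $4$ defines a surjection
$$\mathrm{Cl}^{\rm fil}(BG)\to(\mathbf Z/8)^\times/\{\pm1\}\cong\mathbf Z/2.$$
Theorem 1.2(a) gives a space $Y\in\widehat G_0(BG)$ with $K(Y)\not\cong K(BG)$ as filtered rings. Since $R(G)$ is a polynomial ring, Theorem 1.1(a) shows that the underlying rings are isomorphic. □

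*Proof of Lemma 6.1.* Let $z_1,\dots,z_n$ be the standard characters of the maximal torus of $SO(2n+1)$. Let $e_k$ be the $k$th elementary symmetric function of the elements $z_i+z_i^{-1}-2$, with $e_0=1$. The spin representation $\Delta=\prod_i(z_i^{1/2}+z_i^{-1/2})$ satisfies
$$\Delta^2=\sum_{k=0}^n4^{n-k}e_k.\tag{6.1}$$
The ring $R(G)$ is free over $\mathbf Z[e_1,\dots,e_n]$ on $1$ and $\Delta-2^n$. Consequently
$$A_2=\mathbf Z_2[[e_1,\dots,e_n]]\oplus(\Delta-2^n)\,\mathbf Z_2[[e_1,\dots,e_n]].$$
The Chern character shows that $A_{\mathbf Q_2}=\mathbf Q_2[[e_1,\dots,e_n]]$, with $e_k$ of weight $4k$.

Define $\theta\colon A_{\mathbf Q_2}\to\mathbf Q_2[[s]]$ by $e_1\mapsto16s$ and $e_k\mapsto0$ for $k\ge2$. It sends $F^{4k}$ into $(s^k)$. Let $w=\sum_{j\ge1}w_js^j\in\mathbf Z[[s]]$ be the solution of $w+w^2=s$. By (6.1), $\theta(\Delta)=2^n(1+2w)$. So every element of $\theta(A_2)$ has the form
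$$a(16s)+2^{n+1}b(16s)\,w(s),\qquad a,b\in\mathbf Z_2[[s]].\tag{6.2}$$
In particular, its coefficient of $s^j$ has valuation at least $\min(4j,n+1)$.

Let $\nu(j)$ be the number of ones in the binary expansion of $j$. We have $w'=(1+4s)^{-1/2}=\sum_j(-1)^j\binom{2j}js^j$, and $w_j=\pm\binom{2j}{j}/(4j-2)$. Writing $[s^j]$ for the coefficient of $s^j$, we obtain
$$v\big([s^j]w'\big)=\nu(j),\qquad v(w_j)=\nu(j)-1.\tag{6.3}$$

Choose $m$ from the sequence $20,24,40,48,80,96,\dots$ of numbers $5\cdot2^l$ and $6\cdot2^l$, $l\ge2$, so that
$$2m+8\le n\le4m-6.\tag{6.4}$$
This is possible for every $n\ge48$. Indeed, the first interval begins at $48$, and consecutive terms $m<m'$ satisfy $m'\le5m/3$, so that $2m'+8\le4m-5$. For each of these $m$,
$$\nu(m)=2,\qquad\nu(m+1)=3,\qquad\nu(m-2)\ge2,\qquad\nu(m-1)\ge3.\tag{6.5}$$

Now let $\varphi$ be a filtered automorphism of $A_2$, acting on $H^4$ by $u\in\mathbf Z_2^\times$. Write $\theta\varphi(\Delta)=2^n(1+2\widetilde w)$, where $\widetilde w$ has no constant term. Applying $\theta\varphi$ to (6.1) gives
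$$\widetilde w=w(\widetilde s),\qquad\text{where}\quad\widetilde s=\sum_{k=1}^n4^{-k-1}\,\theta\varphi(e_k).$$
We compute the coefficients of $s^m$ and $s^{m+1}$ in $\widetilde w$ in two ways.

First, $\theta\varphi(e_k)\in(s^k)$, so only the terms with $k\le j$ contribute to $[s^j]\widetilde s$. By (6.2), this coefficient has valuation at least $\min(2j-2,\,n-1-2j)$. The coefficient of $s$ is $u$. By (6.4), $\widetilde s$ is integral modulo $s^{m+2}$, and
$$\widetilde s\equiv us+4cs^2+16c's^3\pmod{32,\ s^{m+2}}$$
for some $c,c'\in\mathbf Z_2$. Both $w'$ and $w''/2=-(w')^3$ are congruent to $1$ modulo $2$. Taylor's formula therefore gives
$$\widetilde w\equiv w(us)+4cs^2w'(us)+16c's^3+16c^2s^4\pmod{32,\ s^{m+2}}.$$
By (6.3) and (6.5),
$$[s^m]\widetilde w\equiv u^mw_m\pmod{16},\qquad[s^{m+1}]\widetilde w\equiv u^{m+1}w_{m+1}\pmod{32}.\tag{6.6}$$

Second, apply (6.2) to $\theta\varphi(\Delta)$. This gives
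$$\widetilde w=2^{-n-1}\big(a(16s)-2^n\big)+b(16s)\,w(s).$$
In degrees at least $m$, the coefficients of the first summand have valuation at least $4m-n-1\ge5$. Write $b(16s)\equiv\beta+16\beta's\pmod{32}$. Since $w_m$ is even,
$$[s^m]\widetilde w\equiv\beta w_m\pmod{16},\qquad[s^{m+1}]\widetilde w\equiv\beta w_{m+1}\pmod{32}.\tag{6.7}$$

By (6.3) and (6.5), $v(w_m)=1$ and $v(w_{m+1})=2$. Comparing (6.6) with (6.7) gives $u^m\equiv\beta\equiv u^{m+1}\pmod8$. Hence $u\equiv1\pmod8$. □
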